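# Countable Borel equivalence relations need not have compact action realizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frisch, Kechris, Shinko and Vidnyánszky asked whether every non-smooth aperiodic countable Borel equivalence relation is Borel isomorphic to the orbit relation of a continuous action of a countable group on a compact Polish space. We show that the answer is no. Our counterexample is treeable, and it is not even Borel bireducible with the orbit relation of a continuous action on a σ-compact space. In the other direction, every non-smooth aperiodic countable Borel equivalence relation is realized by a minimal continuous action on the Baire space. This answers their question about transitive realizations.

## 1. Introduction

We abbreviate "countable Borel equivalence relation" to CBER. A CBER is *aperiodic* if all its classes are infinite. By Nadkarni's theorem, it is *compressible* exactly when it has no invariant probability measure.

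An *action realization* of a CBER $E$ is a continuous action of a countable group whose orbit relation is Borel isomorphic to $E$. Both the group and the space may be chosen freely. Every CBER has an action realization on some Polish space. The problem is how good the space and the action can be made.

### Previous results

Tserunyan [Ts] proved that a Borel action with a σ-compact topological model and no invariant probability measure has a finite generator. Conley, Kechris and Miller [CKM] then showed that some Borel actions have no σ-compact model. Their theorem concerns a fixed action, and does not prevent realizing the orbit relation by a different action.

For equivalence relations, the best previous results are due to Frisch, Kechris, Shinko and Vidnyánszky [FKSV]. They construct compact action realizations for, among others:

- all non-smooth aperiodic hyperfinite relations;
- the free part of the shift on $(2^{\mathbb N})^\Gamma$, for every countably infinite group $\Gamma$;
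- all compressible universal CBERs.

In the first and third cases the action can be taken to be minimal. They leave open whether every non-smooth aperiodic CBER has a compact action realization. They also leave open whether it has an action realization with even one dense orbit, on any Polish space [FKSV, §1.1]. We settle both questions.

### New results

Write $E\le_w R$ if there is a *weak reduction* from $E$ to $R$, that is, a countable-to-one Borel homomorphism. Every Borel reduction between CBERs is a weak reduction. A *σ-compact orbit relation* is the orbit relation of a continuous action of a countable group on a σ-compact, second countable Hausdorff space. This includes actions on compact and locally compact Polish spaces.

Let $G=\mathrm{SO}(3)$, with Haar probability measure $m$. Let $a,b$ be the rotations through $\arccos(1/3)$ about two coordinate axes. They freely generate a free group [Wa, Chapter 2]. Let $\mathbb F_3$ be free on $S=\{\alpha,\beta,\tau\}$. For $t\in G$, define $\rho_t:\mathbb F_3\to G$ by
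$$\rho_t(\alpha)=a,\qquad \rho_t(\beta)=b,\qquad \rho_t(\tau)=t,$$
and put $\Gamma_t=\langle a,b,t\rangle$. The group $\mathbb F_3$ acts on $G\times G$ by $\gamma(t,x)=(t,\rho_t(\gamma)x)$. For Borel $T\subseteq G$, let $E_T$ be the orbit relation on $T\times G$. The free part of the action is $T_0\times G$, where $T_0=\{t:\rho_t\text{ is injective}\}$.

**Theorem A.** *The CBER $E_{T_0}$ is non-smooth, aperiodic and treeable. No σ-compact orbit relation $R$ satisfies $E_{T_0}\le_w R\le_w E_{T_0}$. In particular, $E_{T_0}$ has no compact action realization.*

This follows from a closure theorem. Write $t\preceq z$ if $\Gamma_t$ is conjugate in $G$ to a subgroup of $\Gamma_z$.

**Theorem B.** *Let $T,T'\subseteq G$ be Borel. Suppose that $E_T\le_w R\le_w E_{T'}$ for some σ-compact orbit relation $R$. Then there is a σ-compact set $D$ with*
$$T\subseteq D\subseteq\{t\in G: t\preceq z\text{ for some }z\in T'\}.$$

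**Corollary C.**

1. *For each $n\in\{0,1,2,\dots,\aleph_0,2^{\aleph_0}\}$, there is a non-smooth aperiodic treeable CBER with exactly $n$ ergodic invariant probability measures that is not weakly bireducible with any σ-compact orbit relation. In particular, there is a compressible one.*
2. *Every countable group containing a nonabelian free group has a free Borel action whose orbit relation is non-smooth and is not weakly bireducible with any σ-compact orbit relation.*
3. *There is an aperiodic universal CBER with no σ-compact action realization.*
4. *There is a Cantor set $C\subseteq T_0$ such that, for Borel $T\subseteq C$, the relation $E_T$ has a σ-compact action realization if and only if $T$ is σ-compact.*

Thus the positive results of [FKSV] extend neither from hyperfinite to treeable relations, nor from compressible universal to all universal relations. Without compactness there is no obstruction.

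**Theorem D.** *Every non-smooth aperiodic CBER has a minimal action realization on the Baire space $\mathbb N^{\mathbb N}$.*

### The idea

Our argument resembles the mechanism behind Tserunyan's theorem [Ts, §5]. In a σ-compact space, some compact set lies outside any given proper σ-ideal. Invariant mass on that set cannot escape in a limiting construction, so one obtains a countably additive invariant measure.

We use a version of this construction for Corollary C(3). For Theorem A, compactness serves as an obstruction. In a σ-compact realization of $E_{T_0}$, a nonmeager set of the actions $\Gamma_t\curvearrowright G$ is described, up to a fixed small error, by one compact set and finitely many group elements. We let $t$ tend to a rotation of finite order within the closure of this set. The limit survives in the realization, and spectral gap then forces a free group to contain torsion.

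Standard descriptive set theory is used as in [Ke].

## 2. Spectral gap and rigidity

Bourgain and Gamburd [BG] proved that a nonabelian free subgroup of $\mathrm{SU}(2)$ generated by finitely many matrices with algebraic entries has spectral gap on $L^2(\mathrm{SU}(2))$. Applying this to lifts of $a,b$, we fix $\kappa\ge1$ such that
$$2\Big\|\xi-\int\xi\,dm\Big\|_2^2\le\kappa\sum_{s\in\{a,b\}}\|\xi(s\,\cdot)-\xi\|_2^2\qquad(\xi\in L^2(G)).$$

Call a probability measure preserving action of $\mathbb F_2=\langle\alpha,\beta\rangle$ on $(\Omega,P)$ *expanding* if every real $\xi\in L^1(P)$ satisfies
$$\iint|\xi(\omega)-\xi(\omega')|\,dP\,dP\le\kappa\sum_{s\in\{\alpha,\beta\}}\|\xi\circ s-\xi\|_1.\tag{1}$$
The action on $(G,m)$ through $a,b$ is expanding. Indeed, the spectral gap inequality gives (1) for indicators, and integrating over level sets gives it in general. Factors of expanding actions are expanding.

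We say that a statement holds *off measure $\eta$* if it fails on a set of measure at most $\eta$.

**Lemma 2.1.**

(a) *Let $(\Omega,P)$ be expanding, and let $u$ be a measurable map from $\Omega$ to a standard Borel space $Z$. Suppose that $u\circ s=u$ off measure $\eta$ for each $s\in\{\alpha,\beta\}$. Then $u$ is constant off measure $2\kappa\eta$.*

(b) *Let $Z$ be countable, let $u:G\to Z$ be Borel, and let $\sigma_a,\sigma_b:Z\to Z$ be any maps. Suppose that $u(sx)=\sigma_s(u(x))$ off measure $\eta$ for each $s\in\{a,b\}$, and that $16\kappa\eta<1$. Then $u$ is constant off measure $8\kappa\eta$.*

*Proof.* (a) If $Z$ is finite, apply (1) to $1_B\circ u$ and average over all $B\subseteq Z$. This gives
$$(P\times P)\{u(\omega)\ne u(\omega')\}\le2\kappa\eta.$$
For general $Z$, the same bound follows by using a refining sequence of finite Borel partitions that separates points. Hence $\sum_zP(u=z)^2\ge1-2\kappa\eta$, and some value has probability at least $1-2\kappa\eta$.

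(b) For $k\in G$ put $A_k=\{x:u(x)=u(xk)\}$. Then $m(A_k\setminus s^{-1}A_k)\le2\eta$, so $m(A_k\triangle s^{-1}A_k)\le4\eta$. By (a),
$$m(A_k)\in[0,8\kappa\eta]\cup[1-8\kappa\eta,1].$$
Since $Z$ is countable, $k\mapsto m(A_k)$ is continuous. It equals $1$ at the identity and $G$ is connected, so $m(A_k)\ge1-8\kappa\eta$ for all $k$. Integrating over $k$ gives $\sum_zm(u=z)^2\ge1-8\kappa\eta$. ∎

The next lemma adapts the rigidity arguments of Furman [Fu] and Ioana [Io] for translation actions. We need a version that tolerates a fixed error on the generators.

**Lemma 2.2.** *Let $\Delta\le G$ be countable, $t\in G$, and $0<\eta\le1/(200\kappa^2)$. Let $\psi:G\to G$ be Borel. Suppose that $\psi(sx)\in\Delta\psi(x)$ off measure $\eta$ for each $s\in\{a,b,t\}$. Then at least one of the following holds:*

- *$\Gamma_t$ is conjugate to a subgroup of $\Delta$;*
- *for some $h\in G$, we have $\psi(x)\in\Delta h$ off measure $76\kappa^2\eta$.*

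*Proof.* Let $w_s(x)=\psi(sx)\psi(x)^{-1}$ when this lies in $\Delta$, and let $w_s(x)=*$ otherwise. The map $w_s$ takes countably many values. So there is an open neighborhood $V$ of $1$ such that $w_s(xk)=w_s(x)$ off measure $\eta$, for each $k\in V$ and $s\in\{a,b\}$.

Put $D_k(x)=\psi(x)^{-1}\psi(xk)$. For $k\in V$ and $s\in\{a,b\}$, we have $D_k(sx)=D_k(x)$ off measure $2\eta$. By Lemma 2.1(a), $D_k$ equals a unique constant $\delta(k)$ off measure $4\kappa\eta$.

We have $D_{kl}(x)=D_k(x)D_l(xk)$ and $12\kappa\eta<1$. Therefore $\delta(kl)=\delta(k)\delta(l)$ whenever $k,l,kl\in V$. Also $D_k\to1$ in measure as $k\to1$, so $\delta(k)\to1$. Thus $\delta$ is a continuous local homomorphism of Lie groups. Its differential is zero or an automorphism, because $\mathfrak{so}(3)$ is simple. Every automorphism of $\mathfrak{so}(3)$ is induced by conjugation in $G$. After shrinking $V$, we may therefore extend $\delta$ to an endomorphism of $G$ that is trivial or inner.

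Put $v(x)=\psi(x)\delta(x)^{-1}$. For each $k\in V$, we have $v(xk)=v(x)$ off measure $4\kappa\eta$. Let $Z_0$ be the countable set of atoms of $v_*m$. If $v(x)\notin Z_0$, then $\{k:v(xk)=v(x)\}$ is null. By Fubini's theorem on $G\times V$, we get $v(x)\in Z_0$ off measure $4\kappa\eta$.

For each $s\in\{a,b,t\}$, the hypothesis gives
$$\Delta v(sx)=\Delta v(x)\delta(s)^{-1}\quad\text{off measure }\eta.\tag{2}$$
Let $Z=\{\Delta z\delta(\gamma):z\in Z_0,\ \gamma\in\Gamma_t\}$, a countable set of cosets. Put $u(x)=\Delta v(x)$ if $v(x)\in Z_0$, and give $u$ a fixed value in $Z$ otherwise. Lemma 2.1(b) applies to $u$ with error $\eta+8\kappa\eta\le9\kappa\eta$. So for some $h\in G$,
$$\Delta v(x)=\Delta h\quad\text{off measure }72\kappa^2\eta+4\kappa\eta\le76\kappa^2\eta.$$

If $\delta$ is trivial, then $v=\psi$ and the second alternative holds. Suppose that $\delta$ is inner. Since $153\kappa^2\eta<1$, for each $s\in\{a,b,t\}$ some $x$ satisfies both (2) and $\Delta v(x)=\Delta v(sx)=\Delta h$. Hence $h\delta(s)h^{-1}\in\Delta$, and the first alternative holds. ∎

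## 3. Limits of measurable maps

Let $M$ be a compact metrizable space, let $\Phi_n:G\to M$ be Borel maps, and let $t_n\to t$ in $G$. The maps $\Phi_n$ may oscillate, so we take the limit of their distributions.

Let $\mathbb F_3$ act on $Y=M^{\mathbb F_3}$ by $(\gamma y)_w=y_{w\gamma}$. Put
$$y^n(x)=\big(\Phi_n(\rho_{t_n}(w)x)\big)_{w\in\mathbb F_3},$$
so that $y^n(\rho_{t_n}(\gamma)x)=\gamma y^n(x)$. Let $P_n$ be the distribution of $(x,y^n(x))$ on $\Omega=G\times Y$. Passing to a subsequence, assume that $P_n\to P$ weakly.

By uniform continuity of test functions, $P$ is invariant under the action
$$\gamma(x,y)=(\rho_t(\gamma)x,\gamma y).$$
The projection $\pi:\Omega\to G$ sends $P$ to $m$. Disintegrate $P=\int P_x\,dm(x)$, regarding $P_x$ as a measure either on $\pi^{-1}(x)$ or on $Y$. Let
$$Q=\int P_x\times P_x\,dm(x).$$
This is an invariant measure on $\{(\omega,\omega'):\pi\omega=\pi\omega'\}=G\times Y\times Y$.

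**Lemma 3.1.** *The action of $\mathbb F_2$ on $(G\times Y\times Y,Q)$ is expanding. Hence so is its factor $(\Omega,P)$.*

*Proof.* Let $\mathcal E$ be the set of expanding invariant probability measures on $G\times Y\times Y$. It is weakly closed, since it suffices to test (1) on continuous functions.

For $k\in G$, let $Q_{n,k}$ be the distribution of $(x,y^n(x),y^n(xk))$. It is an $\mathbb F_2$-factor of $(G,m)$, so it lies in $\mathcal E$. Put
$$Q_k=\int\delta_x\times P_x\times P_{xk}\,dm(x).$$

For $u,v\in L^2(G)$ write $[u,v](k)=\int\overline{u(x)}v(xk)\,dm(x)$. This is a continuous function of $k$. We claim that
$$u_n\to u,\ v_n\to v\text{ weakly in }L^2\quad\Longrightarrow\quad[u_n,v_n]\to[u,v]\text{ in }L^2\text{-norm}.\tag{3}$$
This is the usual quasirandomness estimate (compare [Go]). By the Peter–Weyl theorem, $L^2(G)=\bigoplus_{j\ge0}\mathcal H_j$, where $\mathcal H_j$ is a finite multiple of the irreducible representation of dimension $2j+1$. Schur orthogonality gives
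$$\|[u,v]\|_2\le(2j+1)^{-1/2}\|u\|_2\|v\|_2\qquad(u,v\in\mathcal H_j).$$
So the components with $j\ge J$ contribute $O(J^{-1/2})$ to $[u_n,v_n]$, uniformly in $n$. The remaining components lie in a finite-dimensional space, where weak convergence is norm convergence. This proves (3).

Take real continuous functions $h$ on $G$ and $p,q$ on $Y$. Then
$$\int h\otimes p\otimes q\,dQ_{n,k}=[\,h\cdot(p\circ y^n),\ q\circ y^n\,](k).$$
Since $P_n\to P$, the two arguments converge weakly to $h(x)\int p\,dP_x$ and $\int q\,dP_x$. By (3), the displayed function of $k$ converges in $L^2$ to $\int h\otimes p\otimes q\,dQ_k$, which is continuous in $k$.

Diagonalizing over countable dense sets of test functions, we find a subsequence along which $Q_{n,k}\to Q_k$ for almost every $k$. So $Q_k\in\mathcal E$ for almost every $k$. As $k\mapsto Q_k$ is weakly continuous, $Q=Q_1\in\mathcal E$. ∎

We next give a criterion for a function on $\Omega$ to depend essentially only on the $G$-coordinate. The proof uses almost invariant kernels near the diagonal, in the spirit of the weak compactness of Ozawa and Popa [OP].

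**Lemma 3.2.** *Let $H$ be a compact metrizable group, let $\varphi:\Omega\to H$ be Borel, and let $\eta>0$. Suppose that for each $s\in\{\alpha,\beta\}$ there is a Borel set $B_s$ with $P(B_s)\ge1-\eta$ such that:*

(i) *$\varphi(s\omega)\varphi(\omega)^{-1}$ takes countably many values on $B_s$;*

(ii) *for $\omega,\omega'\in B_s$, we have $\varphi(\omega)=\varphi(\omega')$ if and only if $\varphi(s\omega)=\varphi(s\omega')$.*

*Then there is a Borel map $\varphi_0:G\to H$ with $\varphi=\varphi_0\circ\pi$ off measure $24\kappa\eta$.*

*Proof.* For Borel $A\subseteq\Omega$, define
$$e_A(\omega,\omega')=\frac{1_A(\omega)1_A(\omega')}{P_{\pi\omega}(A)},$$
with value $0$ when the denominator vanishes. Then $\int e_A\,dQ=P(A)$, and $e_A\circ s=e_{s^{-1}A}$ almost everywhere.

Suppose that $A'\subseteq A$, and put $p=P_x(A)$ and $p'=P_x(A')$. When $p>0$, the integral of $|e_A-e_{A'}|$ over the fiber at $x$ equals $(p-p')(p+2p')/p$. Hence
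$$\|e_A-e_{A'}\|_{L^1(Q)}\le3P(A\setminus A').$$

Fix a compatible bi-invariant metric $d$ on $H$, and let $U$ be the open ball of radius $r$ about $1$. For Borel $\chi:\Omega\to H$ and Borel $C\subseteq\Omega$, put
$$N(\chi,C)=\frac1{m_H(U)}\int_He_{C\cap\chi^{-1}(hU)}\,dm_H(h),$$
where $m_H$ is Haar measure. By Fubini's theorem,
$$\int N(\chi,\Omega)\,dQ=1,\qquad\|N(\chi,\Omega)-N(\chi,C)\|_1\le3P(\Omega\setminus C).\tag{4}$$

Fix $s\in\{\alpha,\beta\}$. By (i) and Lusin's theorem, there are distinct $w_1,\dots,w_l\in H$ and compact sets $C_i\subseteq B_s$ with the following properties: $\varphi|C_i$ is continuous, $\varphi\circ s=w_i\varphi$ on $C_i$, and $C=\bigcup_iC_i$ has measure at least $1-2\eta$.

By (ii), the compact sets $\varphi(C_i)$ are pairwise disjoint, and so are the sets $w_i\varphi(C_i)$. For small $r$, each $hU$ meets at most one set in each of these two families. Therefore
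$$N(\varphi\circ s,C)=\sum_iN(w_i\varphi,C_i)=\sum_iN(\varphi,C_i)=N(\varphi,C),$$
where the middle equality is the left invariance of $m_H$.

Put $\xi=N(\varphi,\Omega)$, so that $\xi\circ s=N(\varphi\circ s,\Omega)$. By (4), for all small $r$ we have $\|\xi\circ s-\xi\|_1\le12\eta$ for both values of $s$. The function $\xi$ is nonnegative, has integral $1$, and vanishes on
$$Z_r=\{(\omega,\omega'):d(\varphi(\omega),\varphi(\omega'))>2r\}.$$
So the left side of (1), for $\xi$ and $Q$, is at least $2Q(Z_r)$. Lemma 3.1 gives $Q(Z_r)\le12\kappa\eta$. Letting $r\to0$, we obtain
$$Q\{\varphi(\omega)\ne\varphi(\omega')\}\le12\kappa\eta.$$

Let $\varphi_0(x)$ be the atom of $\varphi_*P_x$ of mass greater than $1/2$ if there is one, and let $\varphi_0(x)=1$ otherwise. This map is Borel. Put $c(x)=(P_x\times P_x)\{\varphi(\omega)=\varphi(\omega')\}$. If $c(x)>1/2$, the largest atom has mass at least $c(x)$. So in every case $P_x\{\varphi\ne\varphi_0(x)\}\le2(1-c(x))$. Integrating over $x$ finishes the proof. ∎

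## 4. Proof of Theorem B

Let $R$ be the orbit relation of a continuous action of a countable group $\Lambda$ on a second countable Hausdorff space $K=\bigcup_nK_n$, where the $K_n$ are compact and increasing. Compact subsets of $K$ are metrizable, so $K$ is a standard Borel space.

Fix an *injective* Borel homomorphism $f$ from $E_T$ to $R$. Put
$$f_t=f(t,\cdot),\qquad\mu_t=(f_t)_*m,\qquad\varepsilon=10^{-6}\kappa^{-5}.$$

Fix a countable family $\mathcal L$ of compact sets with the following property: if $C$ is a compact subset of some $K_n$ and $O\supseteq C$ is open, then $C\subseteq L\subseteq O$ for some $L\in\mathcal L$. Finite unions of suitable closed balls in the spaces $K_n$ will do.

A *pattern* consists of pairwise disjoint sets $L_1,\dots,L_l\in\mathcal L$ and elements $\lambda_{i,s}\in\Lambda$, for $i\le l$ and $s\in S$, such that for each $s$ the sets $\lambda_{i,s}L_i$ are pairwise disjoint. There are only countably many patterns. A pattern determines a compact set $L=\bigcup_iL_i$ and continuous injections $\sigma_s:L\to K$, given by $\lambda_{i,s}$ on $L_i$.

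We say that $t\in T$ *fits* the pattern if $\mu_t(L_i)\le1/2$ for all $i$, and
$$m\{x:f_t(x)\in L\text{ and }f_t(\rho_t(s)x)=\sigma_s(f_t(x))\text{ for all }s\in S\}\ge1-\varepsilon.$$

**Lemma 4.1.** *Every $t\in T$ fits some pattern.*

*Proof.* Partition $G$ into countably many Borel sets $A_i$, each of measure at most $1/4$, such that for suitable $\lambda_{i,s}\in\Lambda$,
$$f_t(\rho_t(s)x)=\lambda_{i,s}f_t(x)\qquad(x\in A_i,\ s\in S).$$
Since $f_t$ is injective, the sets $f_t(A_i)$ are Borel and pairwise disjoint. For each $s$, so are the sets $\lambda_{i,s}f_t(A_i)=f_t(\rho_t(s)A_i)$.

Choose $l$, $n$ and compact sets $L_i'\subseteq f_t(A_i)\cap K_n$, for $i\le l$, of total $\mu_t$-measure at least $1-\varepsilon$. Disjoint compact sets in a Hausdorff space have disjoint neighborhoods. So we can enlarge each $L_i'$ to some $L_i\in\mathcal L$ while keeping all the disjointness conditions. Then $\mu_t(L_i)\le1/4+\varepsilon$, and $t$ fits the resulting pattern. ∎

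**Proposition 4.2.** *Suppose that $t_n\in T$ all fit one pattern, that $t_n\to t\in G$, and that the restrictions $\mu_{t_n}|L$ converge weakly on $L$ to $\nu$. Let $K'\subseteq K$ be an invariant Borel set with $\nu(L\setminus K')=0$. If $R|K'\le_wE_{T'}$, then $t\preceq z$ for some $z\in T'$.*

*Proof.* **Step 1: pass to the limit.** Let $M=L\sqcup\{\infty\}$, with $\infty$ isolated. Put $\Phi_n(x)=f_{t_n}(x)$ if this point lies in $L$, and $\Phi_n(x)=\infty$ otherwise. Form $(\Omega,P)$ as in Section 3. Let $\Phi(x,y)=y_1$ be the coordinate at the identity, so that $\Phi(s(x,y))=y_s$.

We have $(\Phi_*P)|L=\nu$ and $P(\Phi=\infty)\le\varepsilon$. Each $L_i$ is clopen in $M$, so $P(\Phi\in L_i)\le1/2$. Thus
$$\Phi\text{ takes no value with probability greater than }1/2.\tag{5}$$
For $s\in S$, the set
$$B_s=\{(x,y):y_1,y_s\in L\text{ and }y_s=\sigma_s(y_1)\}$$
is closed, and $P_n(B_s)\ge1-2\varepsilon$. Hence $P(B_s)\ge1-2\varepsilon$.

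**Step 2: find $z$.** Let $g=(g_1,g_2):K'\to T'\times G$ be a weak reduction. Restrict it to $L\cap K'$, and extend it to $M$ by a constant. The function $g_1\circ\Phi$ takes the same value at $\omega$ and $s\omega$ whenever $\omega\in B_s$. By Lemmas 3.1 and 2.1(a), it equals a constant $z$ off measure $4\kappa\varepsilon$. Put
$$W=\{p\in L\cap K':g_1(p)=z\},\qquad\Delta=\Gamma_z.$$
Then $P(\Phi\in W)\ge1-5\kappa\varepsilon$, and in particular $z\in T'$.

The set $B_s'=B_s\cap\Phi^{-1}(W)$ has measure at least $1-7\kappa\varepsilon$. For $\omega\in B_s'$ we have
$$\Phi(s\omega)\in W,\qquad g_2(\Phi(s\omega))\in\Delta\,g_2(\Phi(\omega)).$$

**Step 3: rule out oscillation.** Let $H=G\times\mathbb T$, where $\mathbb T$ is the circle group. The map $g_2|W$ is countable-to-one. By the Lusin–Novikov theorem, there is a Borel map $j$ from $W$ to the roots of unity such that $(g_2,j)$ is injective on $W$. Extend $(g_2,j)$ to a Borel injection $\theta:M\to H$, by mapping $M\setminus W$ into $G\times\{\zeta\}$ for some $\zeta$ of infinite order.

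Lemma 3.2 applies to $\varphi=\theta\circ\Phi$ and the sets $B_s'$. Condition (i) follows from Step 2 and the choice of $j$. Condition (ii) holds because $\theta$ and $\sigma_s$ are injective. We obtain a Borel map $\Psi:G\to M$ with
$$\Phi=\Psi\circ\pi\quad\text{off measure }168\kappa^2\varepsilon.\tag{6}$$

Put $\eta=343\kappa^2\varepsilon$. Since $P$ is invariant under all of $\mathbb F_3$, we may apply (6) at both $\omega$ and $s\omega$, for every $s\in S$. It follows that
$$\Psi(x)\in W\ \text{ and }\ \Psi(\rho_t(s)x)=\sigma_s(\Psi(x))\in W\quad\text{off measure }\eta.\tag{7}$$

**Step 4: apply rigidity.** By (7), Lemma 2.2 applies to $\psi=g_2\circ\Psi$. Its first alternative says that $t\preceq z$. Suppose that its second alternative holds.

Then for some $h\in G$, the countable set $Z=W\cap g_2^{-1}(\Delta h)$ contains $\Psi(x)$ off measure $77\kappa^2\eta$. Let $u(x)=\Psi(x)$ when $\Psi(x)\in Z$, and $u(x)=\infty$ otherwise. On $Z\cup\{\infty\}$, put $\sigma_s'(p)=\sigma_s(p)$ if both $p$ and $\sigma_s(p)$ lie in $Z$, and $\sigma_s'(p)=\infty$ otherwise.

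If (7) holds at $x$ and $\Psi(x)\in Z$, then also $\Psi(\rho_t(s)x)\in Z$. Hence $u(\rho_t(s)x)=\sigma_s'(u(x))$ off measure $78\kappa^2\eta$. Since $16\cdot78\kappa^3\eta<1$, Lemma 2.1(b) shows that $u$ is constant off measure $624\kappa^3\eta$. By (6), $\Phi$ is then constant off measure
$$(624+77+1)\kappa^3\eta=702\cdot343\cdot10^{-6}<1/2.$$
This contradicts (5). ∎

*Proof of Theorem B.* Suppose that $E_T\le_wR\le_wE_{T'}$. Replace $K$ by $K\times\mathbb Z$ and $\Lambda$ by $\Lambda\times\mathbb Z$, with $\mathbb Z$ acting by translation. The new relation still weakly reduces to $E_{T'}$. By Lusin–Novikov, we can use the new coordinate to make the homomorphism $f$ injective.

For each pattern $p$, let $T_p$ be the set of $t\in T$ that fit it. Put $D=\bigcup_p\overline{T_p}$. This set is σ-compact, and it contains $T$ by Lemma 4.1. Given $t\in\overline{T_p}$, choose $t_n\in T_p$ converging to $t$. Pass to a subsequence along which $\mu_{t_n}|L$ converges, and apply Proposition 4.2 with $K'=K$. ∎

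## 5. The counterexamples

We include a proof of the following standard fact.

**Lemma 5.1.** *$T_0$ is a dense $G_\delta$ subset of $G$.*

*Proof.* Fix $w\in\mathbb F_3\setminus\{1\}$. The map $t\mapsto\rho_t(w)$ is real analytic and $G$ is connected, so it suffices to show that this map is not identically $1$. That is clear if $w$ is conjugate into $\mathbb F_2$ or $\langle\tau\rangle$. Otherwise, after conjugating, we may write $w=\tau^{n_1}c_1\cdots\tau^{n_k}c_k$ with $n_i\ne0$ and $c_i\in\mathbb F_2\setminus\{1\}$.

Choose a line through the origin that is preserved by no nontrivial element of the countable group $\langle a,b\rangle$. Identify the double cover of $G$ with $\mathrm{SU}(2)$ so that the rotations $t$ about this line lift to $\operatorname{diag}(\zeta,\zeta^{-1})$. Lifts of the rotations $\rho_t(c_i)$ are neither diagonal nor antidiagonal, so all their entries are nonzero.

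The trace of the lifted word is a Laurent polynomial in $\zeta$. Its coefficient in degree $\sum_i|n_i|$ is a product of such entries, hence is nonzero. So the trace is nonconstant, and $\rho_t(w)\ne1$ for some $t$. ∎

*Proof of Theorem A.* The relation $E_{T_0}$ comes from a free action of $\mathbb F_3$, so it is aperiodic and treeable. It has an invariant probability measure, so it is not smooth.

Suppose that $E_{T_0}\le_wR\le_wE_{T_0}$ for a σ-compact orbit relation $R$, and take $D$ from Theorem B. For each $t\in D$, the group $\Gamma_t$ embeds in a free group. So $D$ contains no nontrivial rotation of finite order. Such rotations are dense in $G$, so every compact subset of $D$ is nowhere dense. Thus $D$ is meager. Since $D\supseteq T_0$, this contradicts Lemma 5.1. ∎

Below we use two standard facts.

- Every hyperfinite CBER Borel embeds in every non-smooth CBER [DJK, HKL].
- If a compressible CBER Borel embeds in a CBER $E$, then it is Borel isomorphic to the restriction of $E$ to an invariant Borel set [DJK, §2].

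*Proof of Corollary C.* Write $E=E_{T_0}$. Let $I_{\mathbb N}$ be the relation on $\mathbb N$ with one class, and let $E_0$ be eventual equality on $2^{\mathbb N}$.

(1) Take the direct sum of $E\times I_{\mathbb N}$ and $n$ copies of $E_0$. It is treeable and aperiodic, it has exactly $n$ ergodic invariant probability measures, and it is weakly bireducible with $E$.

(2) Such a group contains $\mathbb F_3$. The action induced from $\mathbb F_3\curvearrowright T_0\times G$ is free, and its orbit relation is Borel bireducible with $E$.

(3) Let $U$ be a compressible universal CBER. Then $E\oplus U$ is aperiodic and universal. Suppose that it has a σ-compact action realization $\Lambda\curvearrowright K$. Let $K'$ be the copy of the domain of $E$, and let $f:T_0\times G\to K'$ be the isomorphism. In the notation of Section 4, every $\mu_t$ is now $\Lambda$-invariant.

We show that any limit $\nu$ as in Proposition 4.2 satisfies $\nu(L\setminus K')=0$, by a version of the measure construction in [Ts, §5]. Choose finite sets $\{1\}=\Lambda_0\subseteq\Lambda_1\subseteq\cdots$ exhausting $\Lambda$, and put $C_j=\Lambda_jL$. Along a subsequence, $\mu_{t_n}|C_j$ converges weakly on $C_j$ to a measure $\nu_j$, for every $j$. Here $\nu_0=\nu$.

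If $\lambda C_i\subseteq C_j$, then invariance of the $\mu_{t_n}$ gives $\lambda_*\nu_i\le\nu_j$. Hence the $\nu_j$ increase to a countably additive $\Lambda$-invariant measure of mass at most $1$. This measure dominates $\nu$, and it vanishes on the compressible set $K\setminus K'$.

So Proposition 4.2 applies. As in the proof of Theorem B, we obtain a σ-compact set $D\supseteq T_0$ such that $\Gamma_t$ embeds in a free group for all $t\in D$. The proof of Theorem A shows that this is impossible.

(4) We have $t\preceq z$ exactly when there are $w_1,w_2,w_3\in\mathbb F_3$ and $h\in G$ with
$$hah^{-1}=\rho_z(w_1),\qquad hbh^{-1}=\rho_z(w_2),\qquad hth^{-1}=\rho_z(w_3).$$
So $\preceq$ is σ-compact. The group $\langle a,b\rangle$ is dense and hence has trivial centralizer, so the first two equations determine $h$. Thus for each $z$, only countably many $t$ satisfy $t\preceq z$.

By the Kuratowski–Ulam and Mycielski theorems, there is a Cantor set $C\subseteq T_0$ on which $\preceq$ is equality. Let $T\subseteq C$ be Borel. If $E_T$ has a σ-compact action realization, then Theorem B with $T'=T$ gives $T=D\cap C$, which is σ-compact. Conversely, if $T$ is σ-compact, the defining action on $T\times G$ is such a realization. ∎

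## 6. Proof of Theorem D

We plant every finite configuration in every class, as in constructions of minimal models [We]. As in the codings of [Ts], these countably many tasks are distributed over disjoint complete sections. We arrange that the extra limit points needed to obtain a Polish space form a compressible hyperfinite relation, which can then be absorbed.

### A space of graphs

Consider infinite, connected, locally finite graphs with a proper edge coloring by $\mathbb N$, in which each vertex has a *type* in $\mathbb N$ and a *decoration* in $\mathbb N^{\mathbb N}$. Let $\mathcal G$ be the set of isomorphism classes of such graphs with a root.

A basic open set specifies the ball of some radius $r$ about the root, with its colors, its types, and the first $r$ digits of its decorations. This makes $\mathcal G$ a zero-dimensional Polish space.

Let $\Theta$ be the free product of countably many copies of $\mathbb Z/2$. Its $n$th generator moves the root across the incident edge of color $n$, if there is one, and otherwise fixes it. This action on $\mathcal G$ is continuous, and its orbits are given by changing the root.

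A *pendant* in such a graph is the union of two disjoint sets:

- a finite connected set of $N\ge1$ vertices, called the *body*;
- a path $v_1,\dots,v_N$, called the *stem*, in which $v_i$ has degree $2$ and type $i$.

We require that exactly one edge leaves the body, and that this edge ends at $v_1$. We use two elementary facts.

**(P1)** *Two pendants that intersect are nested.* Indeed, each is the finite side of a bridge in an infinite connected graph.

**(P2)** *A vertex lies in the stem of at most one pendant.* Deleting $v_i$ leaves exactly one finite component, namely the body together with $v_1,\dots,v_{i-1}$. The type $i$ then determines the body, its size $N$, and the rest of the stem.

Call a vertex *covered* if it lies in a pendant. The set $\mathcal U\subseteq\mathcal G$ of graphs with uncovered root is closed. So the invariant set $J=\mathcal G\setminus\Theta\mathcal U$, consisting of the graphs in which every vertex is covered, is $G_\delta$.

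**Lemma 6.1.** *The orbit relation on $J$ is hyperfinite and compressible.*

*Proof.* Consider a graph in $J$ and a pendant $D$ in it. The unique neighbor of $D$ outside $D$ lies in a pendant $D'$. Every infinite ray starting in $D$ passes through this neighbor, whereas every vertex outside $D'$ starts a ray avoiding $D'$. Hence $D\subseteq D'$. Iterating, we obtain an increasing sequence of pendants that exhausts the graph.

The graph has no nontrivial automorphism. To see this, take an automorphism and a pendant containing both some vertex and its image. By (P1), the automorphism preserves this pendant, so it fixes the outside neighbor. Since the edge coloring is proper, it is the identity. We may therefore identify each orbit in $J$ with the vertex set of its graph.

Declare two vertices $n$-equivalent if they are equal or lie in a common pendant of size at most $n$. By (P1), these are finite Borel equivalence relations. They increase to the orbit relation, which is therefore hyperfinite.

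By (P2), each vertex lies in infinitely many bodies. Fix a Borel linear order on $J$. Given $v\in J$ and $n\in\mathbb N$, take the $n$th smallest pendant whose body contains $v$. If $v$ is the $i$th element of that body, send $(v,n)$ to the stem vertex $v_i$. By (P2), this is a Borel injection $J\times\mathbb N\to J$, and it sends $(v,n)$ into the orbit of $v$. So the relation is compressible. ∎

### Coding the relation

Let $E$ be a non-smooth aperiodic CBER on $X$.

Enumerate the nonempty basic open subsets of $\mathcal G$ as $O_k$, $k\in\mathbb N$. If $O_k$ specifies a ball of radius $r$, take the ball of radius $r+1$ in some member of $O_k$. Use this ball as a body, and attach a stem of the required length at a vertex at distance $r+1$ from the root. Give the new edges fresh, distinct, nonzero colors, and decorate the stem arbitrarily. Call the resulting finite graph $D_k$. Any graph containing $D_k$ as a pendant has a rerooting in $O_k$.

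Partition $X$ into Borel sets $X_k$, each meeting every class in an infinite set. Such a partition is obtained by grouping the pieces of a partition into infinitely many Borel complete sections [Ts, §8].

Within $X_k$, choose a maximal Borel family of disjoint sets of size $|D_k|+1$, each contained in one $E$-class [KM, Lemma 7.3]. By maximality, every class contains a member of this family. In a Borel way, call one point of each member its *anchor*, and make its other points a copy of $D_k$.

Let $C$ be the set of points that lie in none of these copies. It contains the anchors, so it meets every class in an infinite set. Every CBER has a locally finite Borel graphing [JKL, proof of 3.12]. Choose one for $E|C$, with a proper Borel edge coloring by positive integers. Join the last stem vertex of each copy of $D_k$ to its anchor by an edge of color $0$. Give the points of $C$ type $0$.

We now have a locally finite, properly edge-colored Borel graph on $X$ whose components are the $E$-classes. The colors define a Borel action of $\Theta$ that generates $E$.

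The uncovered vertices are exactly the points of $C$. Points outside $C$ are covered by construction. Within a class, $C$ is infinite and connected. So if a pendant met $C$, its unique outgoing edge would have both endpoints in $C$. This is impossible, because the inner endpoint of that edge has nonzero type.

Choose a zero-dimensional Polish topology on $X$ that generates its Borel structure and makes the $\Theta$-action continuous. We also require the following countably many sets to be clopen:

- the set $C$, and the level sets of the degree function;
- the fixed-point set of each element of $\Theta$;
- for each $k$ and $v\in D_k$, the set of planted copies of $v$.

Fix a topological embedding $\iota:C\to\mathbb N^{\mathbb N}$, and give each $x\in C$ the decoration $\iota(x)$. Let $c(x)\in\mathcal G$ be the component of $x$, rooted at $x$.

The map $c:X\to\mathcal G$ is equivariant, and it is continuous by the choice of topology. Moreover $c^{-1}(\mathcal U)=C$. Reading the decoration of the root shows that $c|C$ is a topological embedding, so $c(C)$ is $G_\delta$ in $\mathcal G$.

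The map $c$ is injective. Indeed, suppose that $c(x)=c(x')$, and choose $\gamma$ with $\gamma x\in C$. Then $\gamma x'\in C$ as well, so $\gamma x=\gamma x'$. Thus $c$ is a Borel isomorphism of $E$ with the orbit relation on $c(X)$. Every orbit in $c(X)$ is dense in $\mathcal G$, because every class contains a pendant copy of every $D_k$.

### The minimal action

Let $\mathcal D\subseteq\mathcal G$ be the invariant $G_\delta$ set of points with dense orbit, and put
$$\mathcal Y=\mathcal D\cap(c(X)\cup J)=c(X)\sqcup(J\cap\mathcal D).$$
Since $c(X)\cap\mathcal U=c(C)$, we have
$$\mathcal G\setminus(c(X)\cup J)=\bigcup_{\gamma\in\Theta}\gamma\big(\mathcal U\setminus c(C)\big),$$
and this set is $F_\sigma$. So $\mathcal Y$ is a dense $G_\delta$ subset of $\mathcal G$. It is therefore a zero-dimensional Polish space, and $\Theta$ acts on it continuously and minimally.

By density, a compact subset of $\mathcal Y$ with nonempty relative interior would contain a nonempty open subset of $\mathcal G$. That is impossible, because the root decorations occurring in such an open set cover a nonempty open subset of $\mathbb N^{\mathbb N}$. By the Alexandrov–Urysohn theorem [Ke, 7.7], $\mathcal Y$ is homeomorphic to $\mathbb N^{\mathbb N}$.

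By Lemma 6.1, the orbit relation on $\mathcal Y$ is Borel isomorphic to $E\oplus E'$, where $E'$ is compressible and hyperfinite. The direct sum of countably many copies of $E'$ is again compressible and hyperfinite. Since $E$ is non-smooth, the two facts recalled in Section 5 show that this sum is Borel isomorphic to an invariant restriction of $E$. Hence $E\oplus E'$ is Borel isomorphic to $E$. This proves Theorem D. ∎
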